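\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\K{{\mathbb{K}}}
\def\F{{\mathbb{F}}}
\def\CC{{\mathbb{C}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Free hyperplane arrangements are determined by subarrangements of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
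\maketitle

\begin{abstract}
Terao's conjecture, that the intersection lattice of an arrangement determines its
freeness, has recently been disproved over $\F_{121}$. We show that over every field
it becomes true once the lattice is supplemented by local invariants, each involving
a bounded number of hyperplanes. In fact, among arrangements of its rank, a free
arrangement is determined up to a linear transformation by its subarrangements with
at most $170$ hyperplanes. The bound does not depend on the field, the rank or the
exponents. The reason is a combinatorial property of all free arrangements which is
analogous to the chordality of free graphic arrangements: the collinearity graph has
no isometric cycle of length greater than $85$. As an application, a free arrangement
is defined over a subfield as soon as its subarrangements of bounded size are.
\end{abstract}

\section{Introduction}

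Let $\K$ be an arbitrary field, $V=\K^\ell$ and $S=\K[x_1,\ldots,x_\ell]$. By an
\textbf{arrangement} $\A$ we mean a finite set of linear hyperplanes of $V$, and we
choose an equation $\alpha_H\in V^*$ for each $H\in\A$. The arrangement is
\textbf{free} if
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_H)\in S\alpha_H \text{ for all } H\in\A\}
$$
is a free $S$-module. The degrees of a homogeneous basis are then its
\textbf{exponents}. The intersections of members of $\A$ form the
\textbf{intersection lattice} $L(\A)$, and $\A_X:=\{H\in\A\mid H\supset X\}$ is the
\textbf{localization} at $X\in L(\A)$.

\textbf{Terao's conjecture} \cite[Conjecture 4.138]{OT} says that, over a fixed field,
$L(\A)$ decides whether $\A$ is free. Abe \cite{A} showed that the addition-deletion
theorem is combinatorial, and deduced the conjecture for additionally free and
stair-free arrangements. Over $\CC$ the conjecture is open; in rank three it has been
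verified for at most twenty hyperplanes \cite{Tw}. Over $\F_{121}$, however, Tsujie
\cite{Ts} has found a counterexample. A statement valid for \emph{all} free
arrangements must therefore use more than the lattice, and the question is how much
more. In this article we show that invariants of bounded size suffice, in every rank
and over every field.

Our model is the following theorem of Stanley, see \cite{ER} for a proof. It says
that a free graphic arrangement has no large holes.

\begin{theorem}[Stanley]\label{stanley}
The arrangement $\{x_i=x_j\}_{\{i,j\}\in E}$ of a graph with edge set $E$ is free if
and only if the graph has no induced cycle of length at least four.
\end{theorem}

To speak of holes in an arbitrary arrangement we use the following graph.

\begin{define}
A \textbf{triple} of $\A$ is a set of three distinct hyperplanes whose intersection
has codimension two. The \textbf{collinearity graph} $G(\A)$ has vertex set $\A$, and
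two vertices are adjacent if they belong to a common triple. We write $d$ for the
distance in $G(\A)$. A cycle is \textbf{isometric} if the distance between any two of
its vertices is attained along the cycle.
\end{define}

The graph $G(\A)$ depends only on $L(\A)$. Its closed walks carry classical projective
invariants, which in general do not.

\begin{define}
If $\{H,H',L\}$ is a triple and $c\alpha_H+c'\alpha_{H'}+c''\alpha_L=0$ is its
non-trivial linear relation, put $\kappa(H,H';L):=-c/c'\in\K^*$. For $k\ge2$, a
\textbf{$k$-gon} of $\A$ is a cyclic sequence $(H_1,L_1,\ldots,H_k,L_k)$ of
hyperplanes, repetitions allowed, such that each $\{H_i,H_{i+1},L_i\}$ is a triple.
Its \textbf{Menelaus number} is
$$
\prod_{i=1}^k\kappa(H_i,H_{i+1};L_i).
$$
\end{define}

Menelaus numbers do not depend on the choice of the $\alpha_H$, and they are invariant
under $\GL(V)$. Those of $2$-gons are the cross-ratios of four hyperplanes through a
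common subspace of codimension two. Here is the main result.

\begin{theorem}[Local determination theorem]\label{main}
Let $\A$ be free, let $\B$ be an arrangement in $V$ of the same rank, and let
$\varphi:\A\to\B$ be a bijection which sends triples to triples. Assume that $\varphi$
preserves the Menelaus number of every $k$-gon of $\A$ with $k\le85$. Then $\varphi$
is induced by an element of $\GL(V)$. In particular, $\B$ is free.
\end{theorem}

Thus the freeness of an arrangement is determined by its lattice together with the
Menelaus numbers of its $k$-gons with $k\le85$. The theorem has a consequence which
does not mention these numbers.

\begin{theorem}[Helly-type theorem]\label{helly}
Let $\A$ be free, let $\B$ be an arrangement in $V$ of the same rank, and let
$\varphi:\A\to\B$ be a bijection. If the restriction of $\varphi$ to every set of at
most $170$ hyperplanes is induced by an element of $\GL(V)$, then so is $\varphi$.
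\end{theorem}

Without freeness no such bounds exist, even when $L(\A)\simeq L(\B)$; see
Example \ref{ring}. Nor can freeness itself be tested on localizations of bounded
rank, as long cycles in Theorem \ref{stanley} show. The bounds come from the following
two properties, which hold for the lattice of every free arrangement.

\begin{theorem}[Short cycle theorem]\label{cycle}
If $\A$ is free, then every isometric cycle of $G(\A)$ has length at most $85$.
\end{theorem}

\begin{theorem}[Packing theorem]\label{packing}
Let $\A$ be free of rank $r$, with $G(\A)$ connected. Then a set of hyperplanes of $\A$
at pairwise distance at least three has at most $\max\{1,r-2\}$ elements.
\end{theorem}

The two are linked by a comparison of length and area. A cycle of length $k$ lies in a
localization of rank at most $k$, and freeness forces it to be filled there by pieces
of diameter at most two. If the cycle is isometric, the filling contains on the order
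of $k^2$ well separated hyperplanes. Theorem \ref{packing} leaves room for only $k-2$.

Let us relate this to earlier work. Ziegler \cite{Z2} approached Terao's conjecture
through the uniqueness of matroid representations. By Tutte's homotopy theory, every
arrangement is determined by its lattice and the cross-ratios of all rank two
intervals of the lattice \cite{Tu,GRS}. These intervals occur in every codimension, so
the number of hyperplanes involved in one invariant is unbounded. Yuzvinsky \cite{Y}
proved that the linear relations of a free arrangement are generated by those of its
triples, and Brandt and Terao \cite{BT} extended this to higher relations. This
recovers $\A$ from its triples once all the $\alpha_H$ have been scaled consistently.
The content of Theorem \ref{main} is that the obstruction to a consistent scaling is
local too.

We do not decide Terao's conjecture in characteristic zero, and we obtain nothing new
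about it in rank three. The point of the results is that they are uniform in the rank
and need no inductive structure on $\A$. We have not tried to optimize the constants
$85$ and $170$.

The article is arranged as follows. Standard facts are collected in \S2. The four
theorems above are proved in \S3. In \S4 we draw consequences for Terao's conjecture,
and in \S5 we determine the field of definition of a free arrangement.

\section{Preliminaries}

Our general reference is \cite{OT}. Let $L_k(\A)$ be the set of elements of $L(\A)$ of
codimension $k$, and let $Q(\A):=\prod_{H\in\A}\alpha_H$. We write
$\langle\A\rangle\subset V^*$ for the span of the $\alpha_H$, so that
$\rank\A=\dim\langle\A\rangle$. The arrangement is \textbf{essential} if its rank is
$\ell$. Dividing $V$ by $\bigcap_{H\in\A}H$ makes $\A$ essential, and changes neither
its lattice nor its freeness. The \textbf{restriction} to $H\in\A$ is the arrangement
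$\A^H:=\{H\cap L\mid L\in\A\setminus\{H\}\}$ in $H$.

The next facts are proved in Chapter 4 of \cite{OT}.

\begin{prop}\label{basic}
\begin{itemize}
\item[(1)] Arrangements of rank at most two are free. Localizations of a free
arrangement are free.
\item[(2)] For $\theta_1,\ldots,\theta_\ell\in D(\A)$, the polynomial
$\det(\theta_j(x_i))$ is divisible by $Q(\A)$. If the $\theta_j$ form a basis, then it
is a non-zero constant multiple of $Q(\A)$. In particular, the exponents add up to
$|\A|$.
\item[(3)] For $H\in\A$, every $\theta\in D(\A)$ restricts to an element of $D(\A^H)$.
\item[(4)] If $\A\neq\emptyset$ is free, then the Euler derivation
$\theta_E=\sum x_i\partial_{x_i}$ belongs to a homogeneous basis. If $\A$ is also
essential, then all its exponents are positive.
\end{itemize}
\end{prop}

Define a graded $S$-module $N(\A)$ by the exact sequence
\begin{equation}\label{defN}
0\to D(\A)\to\Der S\to\bigoplus_{H\in\A}S/S\alpha_H\to N(\A)\to0,
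\end{equation}
where the middle map is $\theta\mapsto(\theta(\alpha_H))_H$. It is zero if $|\A|\le2$.
We use it in two degrees:
\begin{align*}
N(\A)_0&=\K^{\A}\big/\{(\alpha_H(v))_H\mid v\in V\},\\
N(\A)_1&=(V^*)^{\A}\big/\{(\alpha_H\circ T+f_H\alpha_H)_H\mid
T\in\mathrm{End}(V),\ f_H\in\K\}.
\end{align*}
Forgetting coordinates gives a map
$$
\iota:N(\A)\to N'(\A):=\bigoplus_{X\in L_2(\A)}N(\A_X).
$$
The following proposition is a variant of the results of \cite{Y} and \cite{BT}. We
include its short proof.

\begin{prop}\label{gluing}
Let $\A$ be free.
\begin{itemize}
\item[(1)] The map $\iota$ is injective.
\item[(2)] An element $(\xi_X)\in N'(\A)$ lies in the image of $\iota$ if, for every
$Y\in L_3(\A)$, the element $(\xi_X)_{X\supset Y}\in N'(\A_Y)$ lies in the image of
$N(\A_Y)$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{defN} and Proposition \ref{basic} (1), both $N(\A)$ and $N'(\A)$ have
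projective dimension at most two. For a prime ideal $\p\subset S$, the
Auslander--Buchsbaum formula gives
\begin{equation}\label{depth}
\depth N(\A)_\p\ge\height\p-2,\qquad \depth N'(\A)_\p\ge\height\p-2.
\end{equation}
The set $\A(\p):=\{H\mid\alpha_H\in\p\}$ is a localization of $\A$ of rank at most
$\height\p$. The hyperplanes outside $\A(\p)$ contribute nothing to \eqref{defN} at
$\p$. Hence the maps $\iota$ for $\A$ and for $\A(\p)$ agree after localizing at $\p$.
In particular, $\iota_\p$ is bijective when $\rank\A(\p)\le2$. By \eqref{depth} the
associated primes of $N(\A)$ have height at most two, and (1) follows.

Let $P(\A)$ be the cokernel of $\iota$. By (1), \eqref{depth} and the depth lemma,
$P(\A)$ has no associated prime of height at least four. So every associated prime
$\p$ of $P(\A)$ has $\A(\p)=\A_Y$ for some $Y\in L_3(\A)$, and then
$P(\A)_\p\simeq P(\A_Y)_\p$. Therefore $P(\A)\to\bigoplus_{Y\in L_3(\A)}P(\A_Y)$ is
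injective. This is (2).
\end{proof}

\begin{cor}[cf.\ \cite{Y}]\label{formal}
Let $\A$ be free.
\begin{itemize}
\item[(1)] The linear relations among the $\alpha_H$ are spanned by the relations of
the triples.
\item[(2)] If $\A_1,\ldots,\A_s$ are the connected components of $G(\A)$, then
$\langle\A\rangle=\bigoplus_i\langle\A_i\rangle$. Each $\A_i$ is a localization of
$\A$, and hence is free.
\end{itemize}
\end{cor}

\begin{proof}
The space of relations of $\A$ is dual to $N(\A)_0$. By Proposition \ref{gluing} (1)
it is spanned by the relations of the $\A_X$ with $X\in L_2(\A)$, and these are spanned
by the relations of triples. Each triple lies in one component, so (2) follows
from (1).
\end{proof}

Finally we fix some language for graphs. Let $M$ be an abelian group. An $M$-valued
\textbf{cochain} on a graph assigns an element $a(u,v)=-a(v,u)\in M$ to each ordered
pair of adjacent vertices. It is a \textbf{coboundary} if $a(u,v)=f_u-f_v$ for some
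function $f$ on the vertices. This happens exactly when the sum of $a$ along every
closed walk is zero.

\begin{lemma}\label{walk}
A cochain whose sum along every isometric cycle is zero is a coboundary.
\end{lemma}

\begin{proof}
Otherwise take a shortest closed walk with non-zero sum. Suppose that two of its
vertices are joined by a path, possibly of length zero, which is shorter than both arcs
between them. This path splits the walk into two shorter closed walks, and one of them
has non-zero sum. So there is no such path, and the walk is an isometric cycle.
\end{proof}

\section{Proof of main results}

Note that $G(\A_X)$ is an induced subgraph of $G(\A)$ for each $X\in L(\A)$. We first
show that, with coefficients in the additive group of $\K$, the localizations of rank
at most three fill all the holes of $G(\A)$.

\begin{prop}\label{cocycle}
Let $\A$ be free, and let $a$ be a $\K$-valued cochain on $G(\A)$. If $a$ is a
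coboundary on $G(\A_Y)$ for every $Y\in L(\A)$ with $\codim Y\le3$, then $a$ is a
coboundary.
\end{prop}

\begin{proof}
For each such $Y$ write $a(H,H')=f^Y_H-f^Y_{H'}$ on $G(\A_Y)$. For $v\in V$ and
$X\in L_2(\A)$, let $\xi_X(v)\in N(\A_X)_0$ be the class of
$(f^X_H\alpha_H(v))_{H\in\A_X}$.

Let $Y\in L_3(\A)$ and $X\supset Y$. If $|\A_X|\ge3$, then $G(\A_X)$ is complete, so
$f^X-f^Y$ is constant on $\A_X$. If $|\A_X|=2$, then $N(\A_X)=0$. In both cases
$\xi_X(v)$ is the image of the class of $(f^Y_H\alpha_H(v))_{H\in\A_Y}$. By
Proposition \ref{gluing}, $(\xi_X(v))_X$ is the image of a unique element of $N(\A)_0$,
and this element depends linearly on $v$. Represent it by $(\gamma_H(v))_{H\in\A}$
with $\gamma_H\in V^*$. Then for each $X\in L_2(\A)$ there is $T_X\in\mathrm{End}(V)$
such that
$$
\gamma_H=\alpha_H\circ T_X+f_H^X\alpha_H\qquad(H\in\A_X).
$$
Thus the class of $(\gamma_H)_H$ in $N(\A)_1$ lies in the kernel of $\iota$. By
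Proposition \ref{gluing} (1) there are $T\in\mathrm{End}(V)$ and $f_H\in\K$ with
$\gamma_H=\alpha_H\circ T+f_H\alpha_H$ for all $H\in\A$. Subtracting, we get
$$
\alpha_H\circ(T_X-T)=(f_H-f_H^X)\,\alpha_H\qquad(H\in\A_X).
$$
Three pairwise non-proportional eigenvectors in a plane have the same eigenvalue. So
$f-f^X$ is constant on $\A_X$ whenever $|\A_X|\ge3$. Hence $a(H,H')=f_H-f_{H'}$ on
every edge.
\end{proof}

For Theorem \ref{main} we need cochains with values in $\K^*$, and
Proposition \ref{cocycle} does not control their torsion. We get around this by a
count of degrees. The divisibility used in the next proof is a form of Ziegler's
preparation lemma for logarithmic forms \cite{Z1}.

\begin{lemma}\label{boolean}
Let $\A$ be free and essential, with $\ell\ge2$. Assume that some
$X\in L_{\ell-1}(\A)$ lies on exactly $\ell-1$ hyperplanes $H_1,\ldots,H_{\ell-1}$ of
$\A$. Then
$$
\sum_{i=1}^{\ell-1}\bigl(|\A|-|\A^{H_i}|\bigr)\ge|\A|-1.
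$$
\end{lemma}

\begin{proof}
Choose coordinates with $H_i=\{x_i=0\}$, and let $p:=(0,\ldots,0,1)\in X$. Let
$\theta_1=\theta_E,\theta_2,\ldots,\theta_\ell$ be a homogeneous basis of $D(\A)$, and
let $d_j:=\deg\theta_j\ge1$. After subtracting a scalar multiple of
$x_\ell^{d_j-1}\theta_E$ from $\theta_j$, we may assume that $\theta_j(x_\ell)$
vanishes at $p$ for $j\ge2$.

Let $M=(m_{ij})$ be the polynomial matrix with $m_{ij}:=\theta_j(x_i)/x_i$ for $i<\ell$
and $m_{\ell j}:=\theta_j(x_\ell)$. By Proposition \ref{basic} (2), $\det M$ is a
non-zero constant times $Q(\A)/(x_1\cdots x_{\ell-1})$, which does not vanish at $p$.
The last row of $M(p)$ is $(1,0,\ldots,0)$. So the matrix
$(m_{ij}(p))_{i<\ell,\,j\ge2}$ is invertible, and so is its matrix of cofactors. A
non-zero term in the determinant of the latter gives a bijection
$$
\sigma:\{1,\ldots,\ell-1\}\to\{2,\ldots,\ell\}
$$
with the following property: for each $i$, the minor $\mu_i$ of $M$ obtained by
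removing row $i$ and column $\sigma(i)$ does not vanish at $p$.

Since $p\in H_i$, the polynomial
$$
\Delta_i:=\det\bigl(\theta_j(x_k)\bigr)_{k\ne i,\ j\ne\sigma(i)}
=\mu_i\prod_{k\ne i,\,\ell}x_k
$$
is non-zero modulo $x_i$. Modulo $x_i$ it is the determinant of the restrictions of
$\ell-1$ of the $\theta_j$ to $H_i$. By Proposition \ref{basic} (2) and (3), this is
divisible by $Q(\A^{H_i})$. Hence
$$
|\A^{H_i}|\le\deg\Delta_i=|\A|-d_{\sigma(i)}.
$$
Now sum over $i$ and use $d_2+\cdots+d_\ell=|\A|-1$.
\end{proof}

Call a set of hyperplanes \textbf{separated} if its pairwise distances are at least
three. A separated set remains separated in every induced subgraph which contains it.

\begin{proof}[Proof of Theorem \ref{packing}]
We argue by induction on $r$, and we may assume that $r=\ell$. If $\ell\le2$, then
$G(\A)$ is complete and the claim is clear. Let $\ell\ge3$, and suppose that
$\{H_1,\ldots,H_{\ell-1}\}$ is separated. Put $X:=H_1\cap\cdots\cap H_{\ell-1}$.

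Let $\mathcal C$ be a connected component of $G(\A_X)$, and let $t$ be the number of
the $H_i$ in it. The $\alpha_{H_i}$ span $\langle\A_X\rangle$. By
Corollary \ref{formal} (2), $\mathcal C$ is free and $\rank\mathcal C\le t$. As
$\rank\mathcal C<\ell$, the induction hypothesis gives
$t\le\max\{1,\rank\mathcal C-2\}$. Therefore $t=\rank\mathcal C=1$. It follows that
$\A_X=\{H_1,\ldots,H_{\ell-1}\}$ and $\codim X=\ell-1$, so Lemma \ref{boolean} applies.

For every $H\in\A$ we have
$$
|\A|-|\A^H|=1+\sum_{Z\in\A^H}(|\A_Z|-2).
$$
The number of neighbors of $H$ is the sum of $|\A_Z|-1$ over the $Z\in\A^H$ with
$|\A_Z|\ge3$, and there is such a $Z$ because $G(\A)$ is connected. So $H$ has at least
$|\A|-|\A^H|$ neighbors. No two of the $H_i$ are adjacent or have a common neighbor.
Counting the $H_i$ and their neighbors, we obtain
$$
|\A|\ge(\ell-1)+\sum_{i=1}^{\ell-1}\bigl(|\A|-|\A^{H_i}|\bigr)\ge|\A|+\ell-2,
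$$
which is absurd.
\end{proof}

The next proof is a discrete version of a familiar argument of metric geometry, in
which the area of a filling is bounded from below by slicing it along the level sets of
a distance function; see \cite{G}.

\begin{proof}[Proof of Theorem \ref{cycle}]
Let $H_0,H_1,\ldots,H_k=H_0$ be an isometric cycle, where $k\ge3$. Replace $\A$ by its
localization at $\bigcap_iH_i$. The cycle remains isometric, $\A$ is free of rank at
most $k$, and $G(\A)$ is connected by Corollary \ref{formal} (2). By
Theorem \ref{packing},
\begin{equation}\label{room}
\text{every separated subset of $\A$ has at most $k-2$ elements.}
\end{equation}
Let $h:=\lfloor k/2\rfloor$. For $0\le j\le h$ put
$$
\Lambda_j:=\{H\in\A\mid d(H_0,H)=j\},\qquad \delta_j:=\min\{2j,\,k-2j\}.
$$
The vertices of the cycle in $\Lambda_j$ are $H_j$ and $H_{k-j}$, and their distance is
$\delta_j$.

\smallskip
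\noindent\emph{Step 1. There is a sequence in $\Lambda_j$ from $H_j$ to $H_{k-j}$ in
which consecutive terms have distance at most two.}

This is clear for $j=0$ and $j=h$, where $\delta_j\le1$. Let $0<j<h$, and let
$\Gamma\subset\Lambda_j$ be the set of hyperplanes which can be reached from $H_j$ by
such a sequence. Define a $\K$-valued cochain $a$ by
$$
a(H,H')=-a(H',H):=1\quad\text{if } H\in\Gamma,\ H'\in\Lambda_{j+1}
\text{ are adjacent},
$$
and by $a:=0$ on all other edges.

Let $\codim Y\le3$, and let $\mathcal C$ be a connected component of $G(\A_Y)$. It is
free of rank at most three, so it has diameter at most two by Theorem \ref{packing}. If
$\mathcal C$ does not meet $\Gamma$, then $a$ is zero on $\mathcal C$. If it does, then
$\mathcal C\cap\Lambda_j\subset\Gamma$. In that case $a(H,H')=f_H-f_{H'}$ on
$\mathcal C$, where $f_H=1$ if $d(H_0,H)\le j$ and $f_H=0$ otherwise. Thus $a$ is a
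coboundary on $G(\A_Y)$.

By Proposition \ref{cocycle}, the sum of $a$ along the cycle is zero. Only two edges of
the cycle join $\Lambda_j$ to $\Lambda_{j+1}$, so
$$
a(H_{k-j},H_{k-j-1})=a(H_j,H_{j+1})=1.
$$
Hence $H_{k-j}\in\Gamma$.

\smallskip
\noindent\emph{Step 2. The set $\Lambda_j$ contains a separated subset $\Sigma_j$ with
$|\Sigma_j|\ge(\delta_j+2)/4$.}

Along the sequence of Step 1, the distance from $H_j$ goes from $0$ to $\delta_j$ in
steps of size at most two. So for each integer $i\ge1$ with $4i-1\le\delta_j$, some term
has distance $4i-1$ or $4i$ from $H_j$. Choose one such term for each $i$, and add
$H_j$. By the triangle inequality the resulting set is separated. Its cardinality is
$1+\lfloor(\delta_j+1)/4\rfloor\ge(\delta_j+2)/4$.

\smallskip
\noindent\emph{Step 3. Conclusion.}

The union of the $\Sigma_j$ with $j$ in one residue class modulo three is separated.
Hence \eqref{room} gives
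$$
\sum_{j=0}^h\frac{\delta_j+2}{4}\le3(k-2).
$$
The sum of the $\delta_j$ equals $2\lfloor h^2/4\rfloor$ for $k=2h$, and $h(h+1)/2$ for
$k=2h+1$. In both cases it is at least $(k^2-4)/8$. Also $h+1\ge(k+1)/2$. Therefore
$$
\frac{k^2-4}{32}+\frac{k+1}{4}\le3(k-2),
$$
that is, $k^2-88k+196\le0$. This forces $k\le85$.
\end{proof}

Together with Lemma \ref{walk}, this gives a local criterion for coboundaries with
arbitrary coefficients.

\begin{cor}\label{anygroup}
Let $\A$ be free and let $M$ be any abelian group. An $M$-valued cochain on $G(\A)$ is
a coboundary if its sum along every cycle of length at most $85$ is zero.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta_H$ be an equation of $\varphi(H)$. For a triple $\{H,H',L\}$ of $\A$, let
$\kappa'(H,H';L)$ be defined like $\kappa$, using the $\beta$'s, and put
$$
g(H,H'):=\kappa'(H,H';L)\big/\kappa(H,H';L)\in\K^*.
$$
The hypothesis for the $2$-gons $(H,L,H',L')$ says that this does not depend on $L$.
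So $g$ is a $\K^*$-valued cochain on $G(\A)$. A cycle of length $k$ becomes a $k$-gon
when each edge is completed to a triple. Hence the product of $g$ along every cycle of
length at most $85$ is $1$. By Corollary \ref{anygroup}, $g(H,H')=t_H/t_{H'}$ for some
$t_H\in\K^*$.

Replacing $\beta_H$ by $t_H\beta_H$ multiplies $\kappa'(H,H';L)$ by $t_{H'}/t_H$. So we
may assume that $\kappa'=\kappa$. Then the $\beta_H$ satisfy the relation of every
triple of $\A$. By Corollary \ref{formal} (1), there is a linear map
$\langle\A\rangle\to\langle\B\rangle$ with $\alpha_H\mapsto\beta_H$. It is surjective,
and the ranks are equal, so it is bijective. Extend it to an automorphism of $V^*$. The
inverse transpose of this automorphism sends $H$ to $\varphi(H)$ for every $H\in\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{helly}]
The map $\varphi$ sends triples to triples. A $k$-gon with $k\le85$ involves at most
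$170$ hyperplanes, so $\varphi$ preserves its Menelaus number. Apply
Theorem \ref{main}.
\end{proof}

The following examples show the limits of these results.

\begin{example}\label{ring}
(1) Freeness cannot be dropped. For $\ell\ge3$ and $t\in\K\setminus\{0,1\}$, let $\A_t$
be defined by
$$
x_1\cdots x_\ell\,(x_1-x_2)\cdots(x_{\ell-1}-x_\ell)(x_\ell-tx_1).
$$
The lattice does not depend on $t$. A set of fewer than $\ell$ hyperplanes omits one of
the binomials, so up to a diagonal change of coordinates it does not depend on $t$
either. But the $2\ell$ hyperplanes form an $\ell$-gon with Menelaus number $1/t$.

(2) Theorem \ref{packing} is sharp in every rank $r\ge3$ when $\K$ is infinite. Take
pairwise non-proportional forms $\alpha_1,\ldots,\alpha_r$ in two variables. Add the
forms $z_i$ and $z_i+\alpha_i$ for $1\le i\le r-2$, where the $z_i$ are new variables.
This arrangement is supersolvable of rank $r$, hence free. The hyperplanes $z_i=0$ are
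pairwise at distance three.

(3) The constant in Theorem \ref{cycle} cannot be smaller than five. In the braid
arrangement on five letters, the hyperplanes $x_i=x_{i+1}$, with indices modulo five,
form an isometric cycle.
\end{example}

Proposition \ref{cocycle} and the case $r=3$ of Theorem \ref{packing} suggest that
pentagons are enough.

\begin{conj}
Theorem \ref{main} remains true with $5$ in place of $85$.
\end{conj}

\section{Consequences for Terao's conjecture}

An isomorphism $L(\A)\simeq L(\B)$ preserves ranks and triples. A $k$-gon is contained
in the localization at $H_1\cap\cdots\cap H_k$, which has rank at most $k$. So
Theorem \ref{main} gives the following.

\begin{theorem}\label{localterao}
Let $\A$ and $\B$ be arrangements in $V$, with $\A$ free, and let
$\varphi:L(\A)\to L(\B)$ be an isomorphism. Assume that for every $X\in L(\A)$ with
$\codim X\le85$, the bijection $\A_X\to\B_{\varphi(X)}$ is induced by an element of
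$\GL(V)$. Then $\varphi$ is induced by an element of $\GL(V)$, and $\B$ is free.
\end{theorem}

In other words, the two members of a counterexample to Terao's conjecture must differ
already in bounded codimension, however large their rank is.

\begin{define}
An arrangement $\A$ is \textbf{projectively unique} if every isomorphism from $L(\A)$
to the lattice of an arrangement in $V$ is induced by an element of $\GL(V)$.
\end{define}

\begin{cor}
Let $\mathcal F$ be a class of free arrangements over $\K$ which is closed under
localization. If its members of rank at most $85$ are projectively unique, then all its
members are, and Terao's conjecture holds in $\mathcal F$.
\end{cor}

For arrangements which are connected by a family, the $2$-gons alone suffice.

\begin{theorem}\label{family}
Let $\K$ be algebraically closed, and let $W$ be a connected variety. Let
$\{\A_w\}_{w\in W}$ be a family of arrangements, given by morphisms
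$w\mapsto\alpha_{H,w}\in V^*\setminus\{0\}$, in which the linearly dependent subsets
and the Menelaus numbers of the $2$-gons are constant. If one member is free, then all
members are $\GL(V)$-equivalent to it.
\end{theorem}

\begin{proof}
Any two points of $W$ are joined by a chain of irreducible curves. Normalizing, we may
assume that $W$ is a smooth irreducible curve and that $\A:=\A_{w_0}$ is free. Expand
the forms in a local parameter $s$ at $w_0$. We claim that for each $m\ge1$, after
applying an element of $\GL_\ell(\K[[s]])$ and multiplying the forms by units, they
become constant modulo $s^m$.

This is trivial for $m=1$. Suppose that the forms are $\alpha_H+s^m\gamma_H$ modulo
$s^{m+1}$. Coordinate changes $1+s^mT$ and units $1+s^mf_H$ move $(\gamma_H)$
arbitrarily within its class in $N(\A)_1$. So it suffices to show that this class is
zero. By Proposition \ref{gluing} (1) we may check this in $N(\A_X)_1$, for each
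$X\in L_2(\A)$ with $|\A_X|\ge3$.

By such changes we can make $\gamma_H=0$ for two hyperplanes of $\A_X$. The other forms
of $\A_X$ are $\K[[s]]$-linear combinations of these two, so now
$\gamma_H\in\langle\A_X\rangle$ for all $H\in\A_X$. A change which is diagonal in the
first two forms makes $\gamma_H=0$ for a third hyperplane as well. The constancy of the
cross-ratios then gives $\gamma_H\in\K\alpha_H$ for all $H\in\A_X$. This proves the
claim.

Each Menelaus number is a regular function on $W$ and is unaffected by the above
changes. By the claim it is constant. Now apply Theorem \ref{main}.
\end{proof}

The condition on $2$-gons is empty if at most three hyperplanes pass through each
subspace of codimension two. For such lattices, of any rank, freeness is therefore
constant in connected families.

\section{Applications to fields of definition}

Let $\F\subset\K$ be a subfield. We say that $\A$ is \textbf{defined over} $\F$ if, in
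suitable coordinates, its hyperplanes have equations with coefficients in $\F$. In
general this is a global property. In Example \ref{ring} (1), every set of fewer than
$\ell$ hyperplanes is defined over the prime field, while every field of definition of
$\A_t$ contains $t$. For free arrangements it is local.

\begin{theorem}\label{descent}
For a free arrangement $\A$ and a subfield $\F\subset\K$, the following are equivalent.
\begin{itemize}
\item[(1)] $\A$ is defined over $\F$.
\item[(2)] Every localization of $\A$ of rank at most $85$ is defined over $\F$.
\item[(3)] Every subarrangement of $\A$ with at most $170$ hyperplanes is defined over
$\F$.
\item[(4)] The Menelaus numbers of the $k$-gons of $\A$ with $k\le85$ lie in $\F$.
\end{itemize}
In particular, these Menelaus numbers generate the smallest field of definition of $\A$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3), and each of these implies (4). Assume (4). By the case
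$k=2$, the class of $\kappa(H,H';L)$ in $\K^*/\F^*$ does not depend on $L$. These
classes form a cochain whose product along every cycle of length at most $85$ is
trivial. By Corollary \ref{anygroup}, we can rescale the $\alpha_H$ so that every
$\kappa(H,H';L)$ lies in $\F$.

The relation of each triple is then proportional to one with coefficients in $\F$. By
Corollary \ref{formal} (1), the space of all relations is spanned by vectors in
$\F^{\A}$, so its reduced echelon basis has entries in $\F$. This expresses every
$\alpha_H$ as an $\F$-linear combination of a linearly independent subset of the
$\alpha$'s. Extending that subset to a system of coordinates proves (1).
\end{proof}

For example, a free complex arrangement is the complexification of a real one as soon
as each of its subarrangements with at most $170$ hyperplanes is.

\begin{example}
The arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ in $\CC^3$ is free, and any two of its
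planes lie in exactly one triple. By the Sylvester--Gallai theorem it is not defined
over $\mathbb R$, so some Menelaus number is not real. Complex conjugation therefore
permutes its planes in a way which is not induced by $\GL_3(\CC)$, although it preserves
the lattice and the Menelaus numbers of all $2$-gons. Hence, in contrast with
Theorem \ref{family}, cross-ratios alone do not suffice in Theorem \ref{main}.
\end{example}

\begin{thebibliography}{99}

\bibitem{A} T. Abe, Addition-deletion theorem for free hyperplane arrangements and
combinatorics. arXiv:1811.03780.

\bibitem{BT} K. A. Brandt and H. Terao, Free arrangements and relation spaces.
\emph{Discrete Comput. Geom.} \textbf{12} (1994), 49--63.

\bibitem{ER} P. H. Edelman and V. Reiner, Free hyperplane arrangements between
$A_{n-1}$ and $B_n$. \emph{Math. Z.} \textbf{215} (1994), 347--365.

\bibitem{GRS} I. M. Gelfand, G. L. Rybnikov and D. A. Stone, Projective orientations of
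matroids. \emph{Adv. Math.} \textbf{113} (1995), 118--150.

\bibitem{G} M. Gromov, Filling Riemannian manifolds. \emph{J. Differential Geom.}
\textbf{18} (1983), 1--147.

\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}. Grundlehren der
mathematischen Wissenschaften \textbf{300}, Springer, 1992.

\bibitem{Ts} S. Tsujie, A counterexample to Terao's conjecture for free hyperplane
arrangements over $\F_{121}$. arXiv:2611.35004.

\bibitem{Tu} W. T. Tutte, A homotopy theorem for matroids, I, II.
\emph{Trans. Amer. Math. Soc.} \textbf{88} (1958), 144--174.

\bibitem{Y} S. Yuzvinsky, The first two obstructions to the freeness of arrangements.
\emph{Trans. Amer. Math. Soc.} \textbf{335} (1993), 231--244.

\bibitem{Z1} G. M. Ziegler, Combinatorial construction of logarithmic differential
forms. \emph{Adv. Math.} \textbf{76} (1989), 116--154.

\bibitem{Z2} G. M. Ziegler, Matroid representations and free arrangements.
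\emph{Trans. Amer. Math. Soc.} \textbf{320} (1990), 525--541.

\bibitem{Tw} The generic splitting type and Terao's conjecture for arrangements of at
most twenty lines. Preprint, arXiv:2612.47159.

\end{thebibliography}

\end{document}
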